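\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE EXACT LAWS FOR VACUUM INSTABILITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\underline{PACS}: 0420, 0450, 1190, 9530

\medskip

\underline{Abstract}: A cosmological constant $\Lambda$ induced from five
dimensions can diverge along a null path, and Wesson has proposed that it
does so according to the universal rule $d\Lambda\,ds^{2}=-6$. That rule and
its later extensions rest on separable metrics. We remove this assumption.
For empty 4D slices we find a differential equation which characterizes the
possible functions $\Lambda$. It admits exactly two divergences: Wesson's
$\Lambda\sim3/s^{2}$, and $|\Lambda|\propto s^{-1/2}$, which always signals a
5D curvature singularity. Spherical symmetry excludes the second, but an
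arbitrarily weak anisotropy can produce it. For slices with arbitrary matter,
and a divergence on a regular horizon free of focal points, we prove from the
5D null energy condition the sharp bound $\lim s^{3}d\Lambda/ds\geq-6$, and
determine when equality holds.

\section{\protect\underline{Introduction}}

The vacuum energy inferred from astrophysics is far smaller than that
expected from particle physics, and one way to relate the two is to let the
cosmological constant $\Lambda$ vary. In five-dimensional gravity this
happens naturally, because each value of the extra coordinate $l$ labels a
spacetime with its own curvature. Mashhoon and Wesson found that $\Lambda$
can then diverge at some $l=l_{0}$ [1]. Wesson followed this divergence along
a 5D null path with 4D proper time $s$, and obtained $d\Lambda\,ds^{2}=-6$
[2]. He argued that the relation is independent of gauge, and connected it
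with particle mass. The underlying solution was later extended from de Sitter
space to any 4D vacuum with $\Lambda>0$ [3], and compared with cosmological
data [4]. The widest treatment known to us is that of Ponce de Leon, who
allows any warp factor, either signature for the extra dimension, and a
cosmological term in the bulk [5]. All of these studies, like a more recent
one of running cosmological constants [6], assume that the metric is
separable, so that its 4D part depends on $l$ only through an overall factor.
They therefore leave open whether the number $-6$ comes from the field
equations or from the ansatz.

Below we answer this in two settings, with no assumption on how the metric
depends on $l$. When the 4D slices are empty we obtain an exact law, valid at
any distance from the divergence, whose simplest form is
$\Lambda\,d^{2}(\Lambda^{-2})/ds^{2}=4$. Every solution of it is realized by
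a 5D metric. We show that Wesson's rule governs any divergence at which the
5D curvature stays bounded, and any which is spherically symmetric, and we
find the only alternative. When the slices contain matter, we show that at a
regular horizon $-6$ is the extreme member of a continuum of values, and give
an exact formula for the departure from it. This leads to a corresponding
change in the relation between $\Lambda$ and mass.

\section{\protect\underline{General Relations for Vacuum Instability}}

Our setting covers both induced-matter theory, where the bulk is Ricci-flat,
and the bulk of membrane theory, where there is a negative cosmological term
[7]. Greek indices run over $0,123$ and capital Latin ones over $0,123,4$,
with $x^{4}=l$. We put $c=G=1$, take all metrics to be smooth, and use the
signature $(-++++)$, which is opposite to that of [2]. The line element is
\begin{equation}
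dS^{2}=\gamma_{AB}dx^{A}dx^{B}=-\Omega^{2}(l)\,ds^{2}+dl^{2},\qquad
ds^{2}\equiv-g_{\alpha\beta}(x^{\mu},l)\,dx^{\alpha}dx^{\beta}.
\label{metric}
\end{equation}
Any 5D metric can be put locally in this form. The positive factor $\Omega$
is $l/L$ in the canonical gauge, where $L$ is a constant length, and is an
exponential in the warp gauge. The field equations are
\begin{equation}
R_{AB}=-4\kappa\,\gamma_{AB},  \label{bulk}
\end{equation}
with $\kappa$ a constant, which is zero in [2].

A slice $l=$ constant has the induced metric
$\gamma_{\alpha\beta}=\Omega^{2}g_{\alpha\beta}$, with Ricci tensor
${}^{(4)}R_{\alpha\beta}$ and scalar curvature ${}^{(4)}R$. We write
\begin{equation}
\lambda\equiv{}^{(4)}R/4,\qquad\Lambda\equiv\Omega^{2}\lambda.  \label{def}
\end{equation}
Since $\Omega$ is constant on a slice, $4\Lambda$ is the scalar curvature of
$g_{\alpha\beta}$. We call the slice empty if
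${}^{(4)}R_{\alpha\beta}=\Lambda g_{\alpha\beta}$. Let a prime denote
$\partial/\partial l$, and let $K$ be the matrix
$K^{\alpha}{}_{\beta}=\frac12\gamma^{\alpha\mu}\gamma'_{\mu\beta}$. The
standard decomposition of the 5D Ricci tensor [5] reads
\begin{align}
R_{44}&=-\tr K'-\tr K^{2},  \label{r44}\\
R_{4\alpha}&=K^{\beta}{}_{\alpha;\beta}-\partial_{\alpha}\tr K,  \label{r4a}\\
R^{\alpha}{}_{\beta}&={}^{(4)}R^{\alpha}{}_{\beta}
-\left[K'+(\tr K)K\right]^{\alpha}{}_{\beta},  \label{rab}
\end{align}
where indices are raised with $\gamma^{\alpha\beta}$. The metric is separable
when $K$ is a multiple of the unit matrix $\mathbf{1}$. For $\kappa=0$ and
$\Omega=l/L$ this case gives the result of [1, 3],
\begin{equation}
\Lambda=\frac{3}{L^{2}}\left(\frac{l}{l-l_{0}}\right)^{2}.  \label{mw}
\end{equation}

We need a precise reading of Wesson's rule. Put $\rho=l-l_{0}>0$, and suppose
throughout that $\Omega$ is smooth at $l_{0}$ with
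$\Omega_{0}\equiv\Omega(l_{0})>0$. Along a null path leaving $l_{0}$ we have
$dl=\Omega\,ds$, and we measure $s$ from $l_{0}$. In [2] the increment $dl$
is identified with $l-l_{0}$, and so $ds$ with $s$. Thus
$d\Lambda\,ds^{2}=-6$ stands for
\begin{equation}
\lim_{s\rightarrow0}\,s^{3}\frac{d\Lambda}{ds}=-6,  \label{rule}
\end{equation}
which does follow from (\ref{mw}). In general, with derivatives taken along
the path,
\begin{equation}
s^{3}\frac{d\Lambda}{ds}=(\Omega s)^{3}
\left(\frac{d\lambda}{d\rho}+\frac{2\Omega'}{\Omega}\lambda\right),
\qquad\frac{\Omega s}{\rho}\rightarrow1.  \label{gauge}
\end{equation}
So whenever $\rho^{3}\lambda\rightarrow0$, the limit in (\ref{rule}) is that
of $\rho^{3}d\lambda/d\rho$, whatever the choice of $\Omega$. We evaluate it
for empty slices and then for slices with matter, after which we turn to
particle mass.

\medskip

Firstly, let (\ref{bulk}) hold on the product of a connected 4D region with
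an interval of $l$, and let every slice be empty. The Bianchi identity makes
$\lambda$ a function of $l$ alone. Write $K=H\mathbf{1}+\sigma$ with
$\tr\sigma=0$, where $H$ and the shear $\sigma$ may depend on all five
coordinates. The trace and trace-free parts of (\ref{rab}) are
\begin{equation}
H'+4H^{2}=\lambda+4\kappa,\qquad\sigma'=-4H\sigma.  \label{evol}
\end{equation}
Given these, the equation for $R_{44}$ is equivalent to
\begin{equation}
3H^{2}=\lambda+3\kappa+\tfrac14\tr\sigma^{2}.  \label{con}
\end{equation}
Its derivative is $6HH'=\lambda'-2H\tr\sigma^{2}$. Eliminating $H'$ by
(\ref{evol}) and $\tr\sigma^{2}$ by (\ref{con}), we are left with
$\lambda'=-2H\lambda$. Hence $\lambda$ vanishes everywhere or nowhere, and we
take the second case. Then $H=-\lambda'/2\lambda$ depends only on $l$, and
the first of (\ref{evol}) becomes
\begin{equation}
\lambda\,\frac{d^{2}}{dl^{2}}\left(\frac{1}{\lambda^{2}}\right)
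=4+\frac{16\kappa}{\lambda}.  \label{law}
\end{equation}
The shear has dropped out. For $\kappa=0$ and $\Omega=1$ this is the relation
quoted in Section 1, which like Wesson's contains no dimensional constant.
[The signature of the slices has not been used. So for a timelike extra
dimension, (\ref{law}) holds with the signs of $\lambda$ and $\kappa$
reversed.]

To integrate, put $\lambda=3\varepsilon/a^{2}$ with $\varepsilon=\pm1$ and
$a>0$, so that $H=a'/a$. By (\ref{evol}) we have $\sigma=\Sigma/a^{4}$, where
the matrix $\Sigma(x^{\mu})$ does not depend on $l$. Then (\ref{con}) gives
\begin{equation}
a'^{\,2}=\varepsilon+\kappa a^{2}+\frac{C}{a^{6}},\qquad
C\equiv\frac{1}{12}\tr\Sigma^{2}.  \label{first}
\end{equation}
Here $C$ is a constant, since the other terms are independent of $x^{\mu}$.
These steps parallel those which give the generalized Friedmann equation for
cosmologies with isotropic spatial curvature [8]. However, our slices are
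Lorentzian, so $\Sigma$ need not be diagonalizable and $C$ can be negative.
The solutions of [1--6] all have $\Sigma=0$.

No further condition on $\lambda(l)$ is hidden in the field equations. To see
this, take any nowhere-vanishing solution of (\ref{law}), and define $a$,
$\varepsilon$ and $H$ as above. Differentiation shows that
$C\equiv a^{8}(H^{2}-\varepsilon/a^{2}-\kappa)$ is constant. Choose
$\eta=\pm1$ and $q\geq0$ with $\eta q^{2}=6C$, and consider the planar
Kottler metric
\begin{equation}
\overline{g}=\frac{dr^{2}}{f}-\eta f\,dz^{2}+r^{2}(dx^{2}+\eta\,dy^{2}),
\qquad f=\frac{M}{r}-\varepsilon r^{2}.  \label{seed}
\end{equation}
We take $f\neq0$ if $\eta=1$ and $f>0$ if $\eta=-1$, so that the metric is
Lorentzian. Its Ricci eigenvalues are $-(f_{rr}/2+f_{r}/r)$ and
$-(f_{r}/r+f/r^{2})$, both of which equal $3\varepsilon$. Let $\Sigma$ have
components $\Sigma^{x}{}_{y}=\eta q$ and $\Sigma^{y}{}_{x}=q$, with the rest
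zero. It is self-adjoint and trace-free, with $\tr\Sigma^{2}=12C$. Define the
induced metric by the matrix product
\begin{equation}
\gamma=a^{2}\,\overline{g}\,e^{2\tau\Sigma},\qquad d\tau=dl/a^{4}.
\label{family}
\end{equation}
Each slice is isometric to $a^{2}\overline{g}$ through the linear map
$e^{\tau\Sigma}$ of the $(x,y)$ plane. It is therefore empty, with the
required $\lambda$. Also $K=H\mathbf{1}+\Sigma/a^{4}$, so (\ref{evol}) and
(\ref{con}) hold. There remains (\ref{r4a}), which is proportional to
\[
\Sigma^{\beta}{}_{\alpha;\beta}
=|\det\gamma|^{-1/2}\partial_{\beta}
\left(|\det\gamma|^{1/2}\Sigma^{\beta}{}_{\alpha}\right)
-\tfrac12\Sigma^{\beta\mu}\partial_{\alpha}\gamma_{\beta\mu}.
\]
The first term is zero because nothing depends on $x$ or $y$, and the second
is $-(\tr\Sigma)\,\partial_{\alpha}\ln r=0$. We conclude that \emph{a
nowhere-vanishing function $\lambda(l)$ belongs to a solution of
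(\ref{bulk}) with empty slices if and only if it satisfies (\ref{law}).} In
particular, a Ricci-flat bulk with a spacelike extra dimension can have
$\Lambda<0$ on every slice, which separable metrics forbid [3, 5].

We can now list the divergences. Suppose that $\lambda$ is unbounded as $l$
decreases to a finite value $l_{0}$, so that $a$ takes arbitrarily small
values. The right side of (\ref{first}) is negative for small $a$ unless
$C>0$, or $C=0$ and $\varepsilon=1$. In these two cases it exceeds $1/2$ for
small $a$. Thus $a'$ cannot vanish there, and $a$ falls monotonically to
zero. If $C=0$ we have $a'\rightarrow1$ and $a/\rho\rightarrow1$, so that
$\rho^{3}\lambda'=-6\rho^{3}a'/a^{3}\rightarrow-6$. If $C>0$ we have
$(a^{4})'\rightarrow4\sqrt{C}$, so that $a^{4}/\rho\rightarrow4\sqrt{C}$ and
$\rho\lambda'/\lambda\rightarrow-1/2$. By (\ref{gauge}), \emph{the only
possible divergences are}
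\begin{align}
C=0:&\qquad\Lambda\sim\frac{3}{s^{2}},
&s^{3}\frac{d\Lambda}{ds}&\rightarrow-6,  \label{caseA}\\
C>0:&\qquad\Lambda\sim\frac{3\varepsilon\,\Omega_{0}^{3/2}}{2C^{1/4}s^{1/2}},
&s^{3}\frac{d\Lambda}{ds}&\rightarrow0.  \label{caseB}
\end{align}
For $C<0$ the function $\lambda$ is bounded. For $C=\kappa=0$ we have
$a=|l-l_{0}|$ exactly, and recover (\ref{mw}).

Although (\ref{caseB}) is the milder divergence in 4D, it is always singular
in 5D. The $l$-lines are geodesics, and their tidal matrix
$E^{\alpha}{}_{\beta}=R^{\alpha}{}_{4\beta4}$ is $E=-K'-K^{2}$. By
(\ref{evol}) and (\ref{con}),
\begin{equation}
E=2H\sigma-\sigma^{2}+\left(\tfrac14\tr\sigma^{2}-\kappa\right)\mathbf{1}.
\end{equation}
When $C>0$, the matrix $\Sigma$ has at each point an eigenvalue $\beta\neq0$,
which may be complex. Since $a^{4}H=(C+\varepsilon a^{6}+\kappa a^{8})^{1/2}$
near $l_{0}$, the corresponding eigenvalue of $E$ is
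\begin{equation}
\frac{2\beta\sqrt{C}-\beta^{2}+3C}{a^{8}}
+\frac{\varepsilon\beta}{\sqrt{C}\,a^{2}}+O(1).
\end{equation}
The first coefficient may vanish, but the second cannot. So along every
$l$-line the curvature is unbounded within a finite distance, in a
parallel-propagated frame or any other orthonormal one. It follows that
\emph{if $\Lambda$ diverges at $l_{0}$ while the 5D curvature stays bounded
along even one $l$-line, then (\ref{rule}) holds.}

The singular case can lie as close as we please to the one studied in [2].
Take $\kappa=M=0$, $\varepsilon=\eta=1$ and $r=e^{t}$ in (\ref{seed}). Then
(\ref{first}) is solved by $a^{3}=\sqrt{C}\sinh3u$ with $dl=a\,du$. After a
rotation of $x$ and $y$, (\ref{family}) gives the Ricci-flat metric
\begin{equation}
\begin{gathered}
dS^{2}=\left(\sqrt{C}\sinh3u\right)^{2/3}
\left[du^{2}-dt^{2}+e^{2t}\left(T\,dx^{2}+T^{-1}dy^{2}+dz^{2}\right)\right],\\
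T=\left[\tanh(3u/2)\right]^{\sqrt{8/3}}.
\end{gathered}
\label{example}
\end{equation}
[This is a 5D analog of Joseph's Bianchi V vacuum [9], with the evolution
running in a spacelike direction.] The $(u,t)$ planes are totally geodesic,
so the curves $t=u$ at fixed $x,y,z$ are null geodesics, and they reach the
divergence at $u=0$. As $C\rightarrow0$ we have $a\rightarrow\rho$ and
$T\rightarrow1$, with all derivatives, on compact subsets of $\rho>0$. The
limit is the metric of [1, 2]. For every $C>0$ the slices are still exactly
de Sitter, yet $\Lambda$ obeys (\ref{caseB}). In this sense Wesson's rule is
itself unstable.

A perturbation with $C\neq0$ must break spherical symmetry. We show this by
comparing exponentials, a device used for Riemannian Einstein metrics by
Alekseevsky and Nikolayevsky [10]. Suppose that
$\gamma/a^{2}=\mu_{ij}dx^{i}dx^{j}+r^{2}d\omega^{2}$, where $d\omega^{2}$ is
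the unit 2-sphere, and the 2-metric $\mu$ and the radius $r$ depend on
$x^{0}$, $x^{1}$ and $l$. Then $\Sigma$ consists of a $2\times2$ block $A$
and a multiple $p(x^{i})$ of the identity on the sphere. Since $\tr\Sigma=0$,
the eigenvalues of $A$ are $-p\pm\nu$, with $\nu$ real or imaginary, and
$6C=2p^{2}+\nu^{2}$. Integrating $K=H\mathbf{1}+\Sigma/a^{4}$ gives
$\mu=\mu_{0}e^{2\tau A}$ and $r=r_{0}e^{p\tau}$, with $\tau$ as in
(\ref{family}). The density $V=r^{2}|\det\mu|^{1/2}$ is thus independent of
$\tau$. The metric $\gamma/a^{2}$ has Einstein constant $3\varepsilon$, and
the angular component of this condition is
\begin{equation}
\frac{1}{V}\,\partial_{i}\left[V\left(e^{-2\tau A}\mu_{0}^{-1}\right)^{ij}
\partial_{j}(\ln r_{0}+p\tau)\right]=\frac{e^{-2p\tau}}{r_{0}^{2}}-3\varepsilon.
\label{angular}
\end{equation}
Work on a small open set where $\nu$ is either nowhere zero or identically
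zero. At each of its points, the left side is a combination of
$e^{2(p+\nu)\tau}$ and $e^{2(p-\nu)\tau}$ with coefficients polynomial in
$\tau$. Distinct exponentials are linearly independent over the polynomials.
So if $p\neq0$ we need $\{p+\nu,p-\nu\}=\{0,-p\}$, and adding the members
gives $2p=-p$, a contradiction. Hence $p=0$ on the set.

Suppose now that $C\neq0$, so that $\nu$ is a non-zero constant. The left
side of (\ref{angular}) has no term independent of $\tau$, which forces
$r_{0}^{-2}=3\varepsilon$. The metric $\gamma/a^{2}$ is then a direct
product, and $\mu$ must have Gaussian curvature $3\varepsilon$ for all
$\tau$. But $A$ is self-adjoint with distinct eigenvalues, so
$\mu=e^{2\nu\tau}(\theta^{1})^{2}+e^{-2\nu\tau}(\theta^{2})^{2}$ for a
possibly complex coframe $\theta^{1},\theta^{2}$ independent of $\tau$. Let
$e_{1},e_{2}$ be the dual frame and
$d\theta^{i}=c_{i}\,\theta^{1}\wedge\theta^{2}$. The structure equations give
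for the Gaussian curvature
\begin{equation}
e^{2\nu\tau}\left[e_{2}(c_{1})-c_{1}^{2}\right]
-e^{-2\nu\tau}\left[e_{1}(c_{2})+c_{2}^{2}\right],
\end{equation}
which cannot be a non-zero constant. Therefore \emph{every spherically
symmetric solution with empty slices and $\lambda\neq0$ has $C=0$, and obeys
(\ref{rule}) at any divergence.} For $\kappa=0$ in the canonical gauge, it
obeys (\ref{mw}) for all $l$.

\medskip

Secondly, let the slices contain arbitrary matter. We keep the definition
(\ref{def}), which assigns the whole trace of the 4D source to $\Lambda$. We
also weaken (\ref{bulk}) to the null energy condition,
$R_{AB}\xi^{A}\xi^{B}\geq0$ for all null $\xi^{A}$. To decide what to assume
about $l=l_{0}$, recall that the de Sitter case of (\ref{mw}) is flat in 5D.
In Minkowski coordinates it has $\rho^{2}=\eta_{AB}X^{A}X^{B}$, so $\Lambda$
diverges when the path crosses a light cone. Accordingly, we say that
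$l=l_{0}$ is a \emph{regular horizon} $\mathcal{H}$ if the 5D metric and the
function $\phi=(l-l_{0})^{2}$ extend smoothly across a hypersurface
$\mathcal{H}$ on which $\phi=0$ and $d\phi\neq0$.

Put $k_{A}=\frac12\partial_{A}\phi$ and $Q^{A}{}_{B}=\nabla_{B}k^{A}$. Both
are smooth, and $Q$ is self-adjoint. For $\phi>0$ we have $k=\rho n$, where
$n$ is the unit normal to the slices, and so
\begin{equation}
k_{A}k^{A}=\phi,\qquad Qk=k,\qquad Q=n\otimes n+\rho K.  \label{Q}
\end{equation}
The first two relations persist on $\mathcal{H}$ by continuity. From
(\ref{r44}) and (\ref{rab}) we have Gauss's equation,
${}^{(4)}R=R-2R_{AB}n^{A}n^{B}+(\tr K)^{2}-\tr K^{2}$. Multiplying it by
$\phi/2$ gives
\begin{equation}
N\equiv2\rho^{2}\lambda=\tfrac12\left[(\tr Q-1)^{2}-\tr Q^{2}+1\right]
-R_{AB}k^{A}k^{B}+\tfrac12\phi R.  \label{N}
\end{equation}
Thus $N$ extends smoothly across $\mathcal{H}$. On a null path which meets
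$\mathcal{H}$ transversally at a point $P$, we may use $\phi$ as parameter,
and $\rho^{3}d\lambda/d\rho=-N+\phi\,dN/d\phi$. By (\ref{gauge}),
\begin{equation}
\lim_{s\rightarrow0}\,s^{3}\frac{d\Lambda}{ds}=-N(P).  \label{limit}
\end{equation}
This depends neither on $\Omega$ nor on the direction of the path.

Away from the horizon, $\tr\sigma^{2}$ has no definite sign, as we saw with
$C$. On the horizon there is a positivity which lets us bound $N$. By
(\ref{Q}), $\mathcal{H}$ is a null hypersurface with $k$ tangent to its
generators. The map $Q$ preserves both the line of $k$ and the hyperplane
$k^{\perp}$. It acts as the identity on that line, and also on the quotient
of the tangent space by $k^{\perp}$, because $k\cdot QY=k\cdot Y$ for any
vector $Y$. On the remaining 3D space $k^{\perp}/k$, where the metric is
positive-definite, it induces a symmetric matrix $b$. Write $B=\tr b$ and
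$\hat{b}=b-(B/3)\mathbf{1}$. Then $\tr Q=2+B$ and
$\tr Q^{2}=2+B^{2}/3+\tr\hat{b}^{2}$, so on $\mathcal{H}$ equation (\ref{N})
becomes
\begin{equation}
6-N=\tfrac13(3-B)(6+B)+\tfrac12\tr\hat{b}^{2}+R_{AB}k^{A}k^{B}.
\label{deficit}
\end{equation}
The last two terms are non-negative.

The first term is controlled by the usual focusing argument. Since
$\nabla_{k}k=k$, on the generator through $P$ we can write $k=v\xi$, where
$\xi=d/dv$ and $v>0$ is an affine parameter. We scale it so that $v=1$ at
$P$. The matrix $\chi=b/v$ is the null second fundamental form of
$\mathcal{H}$, and obeys the Riccati equation [11]
\begin{equation}
\frac{d\chi}{dv}+\chi^{2}+W=0.  \label{riccati}
\end{equation}
Here $W$ is the tidal matrix induced on $k^{\perp}/k$ by
$R^{A}{}_{CBD}\xi^{C}\xi^{D}$, and $\tr W=R_{AB}\xi^{A}\xi^{B}\geq0$. Let
$\hat{\chi}$ be the trace-free part of $\chi$, and put
$F(v)=\exp\left(\frac13\int_{1}^{v}\tr\chi\,dv\right)$. The trace of
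(\ref{riccati}) gives
\begin{equation}
\frac{d^{2}F}{dv^{2}}=-\tfrac13\left(\tr\hat{\chi}^{2}+\tr W\right)F\leq0.
\label{concave}
\end{equation}
Assume that the generator stays in the regular horizon for $0<v\leq3/2$, so
that it has no focal point there. A concave function lies below its tangent,
whence $0<F(v)\leq1+B(P)(v-1)/3$. Taking $v=3/2$ and $v\rightarrow0$, we find
$-6<B(P)\leq3$. So $N(P)\leq6$ by (\ref{deficit}).

If $N(P)=6$, then $B(P)=3$ and so $F\leq v$. But a positive concave function
with $F(1)=1$ also has $F\geq v$ for $0<v\leq1$. Hence $F=v$ there, and
(\ref{concave}) and (\ref{riccati}) give $\chi=\mathbf{1}/v$ and $W=0$.
Conversely, these conditions make every term on the right of (\ref{deficit})
vanish. We have proved the following. \emph{Let the 5D null energy condition
hold, and let a null path cross a regular horizon transversally at a point
whose generator stays in the horizon for $0<v\leq3/2$. Then}
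\begin{equation}
\lim_{s\rightarrow0}\,s^{3}\frac{d\Lambda}{ds}\geq-6.  \label{bound}
\end{equation}
\emph{Equality holds if and only if $\chi=\mathbf{1}/v$ and $W=0$ for
$0<v\leq1$, as on a light cone in flat space.}

Two examples in 5D Minkowski space show that the result is sharp. In the
first, $D$ is a constant and
\begin{equation}
\phi=(w-D)^{2}+X_{3}^{2}+X_{4}^{2}-X_{0}^{2},\qquad
w=(X_{1}^{2}+X_{2}^{2})^{1/2}>0.  \label{tube}
\end{equation}
This satisfies $k_{A}k^{A}=\phi$, so $l=l_{0}+\sqrt{\phi}$ is an admissible
extra coordinate. The eigenvalues of $Q$ are $1,1,1,1$ and $1-D/w$, giving
$N=6-3D/w$. Along a generator, $w=D+v(w_{P}-D)$. For $D=0$ we have equality
in (\ref{bound}). For $D>0$ our hypothesis holds whenever $w_{P}>D/3$, and
$N(P)$ then takes every value between $-3$ and $6$. For small negative $D$ we
have $N>6$, while the generator meets the axis $w=0$ at an arbitrarily small
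positive $v$. In the second example, $\phi=(w-D)^{2}-X_{0}^{2}$ with
$w=(X_{1}^{2}+\dots+X_{4}^{2})^{1/2}$ and $D>0$. Now $b=(1-D/w)\mathbf{1}$,
so $N(P)>6$ when $w_{P}<D/3$. The generator focuses at $v=D/(D-w_{P})$, which
can be as near to $3/2$ as we like. Thus the interval $0<v\leq3/2$ cannot be
replaced by one of smaller length at either end. We also see from
(\ref{tube}) that the gauge independence claimed in [2] holds for the choice
of $\Omega$, but fails for the choice of slicing, even in flat space.

Regular horizons exist in every 5D spacetime. If $X^{A}$ are normal
coordinates about any point, Gauss's lemma shows that
$\phi=\eta_{AB}X^{A}X^{B}$ satisfies $k_{A}k^{A}=\phi$. Our hypothesis on the
generators holds near the vertex of this light cone. Suppose (\ref{bulk})
holds, so that $\tr W=0$. Fix a generator and the scale of $v$ on it, let $P$
move toward the vertex $v=0$, and let $W_{0}$ be the value of $W$ there. Then
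(\ref{riccati}) gives $\chi=\mathbf{1}/v-vW_{0}/3+O(v^{2})$. By
(\ref{concave}), $F$ is proportional to $v-v^{5}\tr W_{0}^{2}/540+O(v^{6})$,
so $B=3-v^{4}\tr W_{0}^{2}/45+O(v^{5})$. Substitution in (\ref{deficit})
yields
\begin{equation}
\lim_{s\rightarrow0}\,s^{3}\frac{d\Lambda}{ds}
=-6+\frac{11}{90}\,v^{4}\tr W_{0}^{2}+O(v^{5}).  \label{weyl}
\end{equation}
The departure from Wesson's value therefore measures the 5D Weyl curvature. A
connected Lorentzian manifold of dimension at least three has constant
curvature if and only if $W=0$ for every null direction at every point [12].
So \emph{a connected solution of (\ref{bulk}) obeys (\ref{rule}) on all of
its small light cones if and only if it has constant curvature.}

Such departures also require matter in 4D. The derivation of (\ref{first}) is
local, and (\ref{caseA}) and (\ref{caseB}) follow from it alone. Hence if
(\ref{bulk}) holds and $N(P)$ is neither $0$ nor $6$, the slices near $P$
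cannot all be empty.

\medskip

Thirdly, let the path through a regular horizon be a null geodesic, with
affine parameter $\zeta$, momentum $p^{A}=dx^{A}/d\zeta$ and $dl/d\zeta>0$.
It appears in 4D as a particle whose mass is given by
$m^{2}=-g^{\alpha\beta}p_{\alpha}p_{\beta}$ [5, 13], so that
$m=\Omega\,dl/d\zeta$. The quantity $J=k_{A}p^{A}=\rho\,dl/d\zeta$ has the
dimensions of action. It is smooth, and is non-zero at $P$ because the
crossing is transversal. We have $m=\Omega J/\rho$, and the element of action
is $dI=m\,ds=J\,d\rho/\rho$. Since $\Lambda=\Omega^{2}N/2\rho^{2}$, it
follows that
\begin{equation}
\Lambda=\frac{N}{2}\left(\frac{m}{J}\right)^{2},\qquad
J\frac{d\Lambda}{dI}=-\left[N(P)+O(s)\right]\left(\frac{m}{J}\right)^{2}.
\label{mass}
\end{equation}
The proportionality of $\Lambda$ to $m^{2}$ is known for separable metrics
[5, 14]. Wesson's relation $d\Lambda=-6(mc/h)^{2}$ is obtained from the
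leading term of the second equation by setting $N=6$ and, formally, $dI=J=h$.
Under the conditions of (\ref{bound}) his coefficient is the largest
possible, and (\ref{deficit}) gives its reduction. [The value of $J$ is an
initial condition. Its identification with Planck's constant is an additional
hypothesis, which none of our results uses.]

\section{\protect\underline{Conclusion}}

The rule $d\Lambda\,ds^{2}=-6$ can be freed from the separable metrics in
which it was found. For empty slices it is one branch of the exact law
(\ref{law}), all of whose solutions occur. A divergence must follow that
branch if the 5D curvature is bounded or the solution is spherically
symmetric. The only alternative is $|\Lambda|\propto s^{-1/2}$, which by
(\ref{example}) can result from an arbitrarily weak anisotropy. For slices
with matter, the rule becomes the sharp inequality (\ref{bound}) at a regular
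horizon without focal points. The departure from equality is fixed by the
expansion and shear of the horizon and the energy crossing it, and it carries
over to the mass relation (\ref{mass}). These statements are classical, and
concern the behaviour of $\Lambda$ from slice to slice. They do not give a
decay rate for the vacuum or a rate of particle production. Nor do they cover
slicings with a spacetime-dependent scalar potential $\gamma_{44}$, or
divergences with matter which do not lie on a regular horizon. Those cases
would need to be understood in applying the theory to a realistic big bang.

\bigskip

\underline{{\LARGE References}}

\begin{enumerate}
\item B. Mashhoon, P.S. Wesson, Class. Quant. Grav. \underline{21}, 3611
(2004), gr-qc/0401002.

\item P.S. Wesson, Vacuum Instability, gr-qc/0407038 (2004).

\item B. Mashhoon, P.S. Wesson, Gen. Rel. Grav. \underline{39}, 1403 (2007),
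arXiv:0705.0067.

\item J.M. Overduin, P.S. Wesson, B. Mashhoon, Astron. Astrophys.
\underline{473}, 727 (2007), arXiv:0707.3148.

\item J. Ponce de Leon, Embeddings for 4D Einstein Equations with a
Cosmological Constant, arXiv:0712.4301 (2007).

\item R. Ferrero, M. Reuter, Towards a Geometrization of Renormalization
Group Histories in Asymptotic Safety, arXiv:2103.15709 (2021).

\item P.S. Wesson, Space-Time-Matter (World Scientific, Singapore, 1999).
L. Randall, R. Sundrum, Phys. Rev. Lett. \underline{83}, 4690 (1999).

\item G.F.R. Ellis, M.A.H. MacCallum, Commun. Math. Phys. \underline{12}, 108
(1969). J.D. Barrow, C.G. Tsagas, Averaging Anisotropic Cosmologies,
gr-qc/0609078 (2006).

\item V. Joseph, Proc. Camb. Phil. Soc. \underline{62}, 87 (1966).

\item D. Alekseevsky, Y. Nikolayevsky, Einstein Extensions of Riemannian
Manifolds, arXiv:1810.08904 (2018).

\item S.W. Hawking, G.F.R. Ellis, The Large Scale Structure of Space-Time
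(Cambridge Un. Press, Cambridge, 1973), ch. 4. G.J. Galloway, Ann. Henri
Poincar\'{e} \underline{1}, 543 (2000).

\item S.G. Harris, Indiana Univ. Math. J. \underline{31}, 289 (1982).
B. O'Neill, Semi-Riemannian Geometry (Academic Press, New York, 1983), ch. 8.

\item S.S. Seahra, P.S. Wesson, Gen. Rel. Grav. \underline{33}, 1731 (2001).
J. Ponce de Leon, Int. J. Mod. Phys. D\underline{12}, 757 (2003).

\item P.S. Wesson, Particle Masses and the Cosmological `Constant' in Five
Dimensions, arXiv:1111.4698 (2011).
\end{enumerate}

\end{document}
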